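\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp Norms from Last Appearances:\\A Short Proof for Graph Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph matrix has entries that are polynomials in the edge signs of
$G(n,1/2)$, formed according to a small graph $\alpha$. Xu, Fu, Qiao, and
Tao recently determined the order of its expected norm:
\[
 \E\norm{M_\alpha}=\Theta_\alpha\bigl(n^{(v+h-s)/2}(\log n)^{a_*/2}\bigr).
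\]
Here $\alpha$ has $v$ vertices, $h$ of them isolated and outside the
boundaries, $s$ is the size of a minimum separator, and $a_*$ is the
largest number of active components of such a separator. We give a short
elementary proof for every simple shape, with boundaries allowed to
overlap or be empty. In the trace expansion, a label that appears for the
last time determines the labels of all its neighbors. Using this rule to
count walks forward and backward in time gives the upper bound, with the
explicit constant $(6v)^v$. For the lower bound, we restrict the matrix to
a piece of rank one, selected so that about $\log n$ partial sums in each
active component are all positive. The only external result used is
Bonami's fourth-moment inequality.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Sum-of-squares lower bounds for random inputs often come down to bounding
matrices whose entries are polynomials in shared random variables. Graph
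matrices are the standard basis in which such matrices are expanded
\cite{BHKKMP,AMP}. The precision of their norm bounds passes directly to
the application. In ellipsoid fitting, for example, removing logarithmic
factors from these bounds gave a result of the correct order \cite{HKPX}.

Some logarithms cannot be removed. Let $\xi_{\{i,j\}}$ be independent
uniform signs indexed by the two-element subsets of $[n]=\{1,\dots,n\}$.
The symmetric matrix with off-diagonal entries $\xi_{\{i,j\}}$ has expected
norm of order $\sqrt n$. The diagonal matrix of its row sums has expected
norm of order $\sqrt{n\log n}$. Both are graph matrices of a single edge.

Ahn, Medarametla, and Potechin \cite{AMP} showed that a minimum vertex
separator determines the power of $n$. Bounds without logarithmic losses
were later obtained for particular families of shapes, by refined walk
counts \cite{HKPX,PX} and by matrix chaos inequalities \cite{BLNvH}, and
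for trimmed ultra-sparse random graphs \cite{KPX}. It was conjectured that
each shape has an exact logarithmic exponent
\cite[Conjecture~31]{Problems}. Xu, Fu, Qiao, and Tao \cite{XFQT} proved
this and identified the exponent. Theirs is the only earlier proof of the
full statement that we know.

This note gives a much shorter proof of their theorem. It does not treat
the extensions to other models, or the applications, in \cite{XFQT}.

\subsection{The formula for the sharp norm}

\begin{definition}[Shape and graph matrix]\label{def:matrix}
A \emph{shape} $\alpha=(W,E,U,V)$ is a finite simple graph $(W,E)$ with two
tuples $U,V$ of vertices, its \emph{boundaries}. Neither tuple repeats a
vertex, but they may intersect or be empty. For an injection
$\phi:W\to[n]$ put $\xi_\phi=\prod_{xy\in E}\xi_{\{\phi(x),\phi(y)\}}$.
The \emph{graph matrix} of $\alpha$ is
\[
 M_\alpha=\sum_{\phi:W\hookrightarrow[n]}
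     \xi_\phi\,e_{\phi|_U}e_{\phi|_V}^{\top},
\]
where $e_{\phi|_U}$ and $e_{\phi|_V}$ are the coordinate vectors indexed by
the tuples of labels of $U$ and of $V$.
\end{definition}

\begin{definition}[Separators and active components]\label{def:separator}
A \emph{separator} is a set $S\subseteq W$ that meets all $U$--$V$ paths,
including those with one vertex. A component of $\alpha-S$ is
\emph{active} if it is disjoint from $U\cup V$ and has a neighbor in $S$.
Write $a(S)$ for the number of active components, $s$ for the least size of
a separator, and $a_*$ for the largest value of $a(S)$ among separators of
size $s$. Finally, $v=|W|$, and $h$ is the number of isolated vertices
outside $U\cup V$.
\end{definition}

\begin{theorem}[Sharp norm; Theorem~1.3 of \cite{XFQT}]\label{thm:main}
For every shape $\alpha$ there are $c_\alpha,C_\alpha>0$ such that, for all
sufficiently large $n$,
\[
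 c_\alpha\,n^{(v+h-s)/2}(\log n)^{a_*/2}
 \le\E\norm{M_\alpha}\le
 C_\alpha\,n^{(v+h-s)/2}(\log n)^{a_*/2}.
\]
\end{theorem}

Our proof gives the upper bound with $C_\alpha=(6v)^v$ whenever $n\ge3$ and
$(4\log n)^{2v}\le n$. Logarithms are natural unless a base is shown.

\subsection{Proof ideas: forced labels and aligned blocks}

\paragraph{Counting walks in both directions.}
The $2p$-th trace moment counts walks of $2p$ labelings of the shape in
which every sign is used an even number of times. At each time, the
vertices whose labels occur both earlier and later form a separator. If
this separator is minimum, parity determines every repeated label from the
past, except for one choice in each active component that is making its
last appearance. Read backward, the walk instead needs one choice for each
active component making its first appearance. The geometric mean of the two
counts charges $\sqrt{2p}$ to every active component. A larger separator
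loses a factor $\sqrt n$, which pays for naming all repeated labels
directly.

This replaces the count in \cite[Section~3 and Appendix~D]{XFQT}. That
count uses intervals attached to partitions, a maximum family of disjoint
paths, a net argument at an auxiliary dimension, and an encoding of the
other vertices by switches and merges of matchings. None of these is needed
here.

\paragraph{Making all active components large at once.}
Fixing the labels of a minimum separator leaves a matrix of rank one,
multiplied by a random scalar for each active component. Split each scalar
into $k\asymp\log n$ partial sums with independent signs. Among about $n$
choices of separator labels, one is likely to make all these sums positive.
Each scalar then gains a factor $\sqrt k$. This replaces the coefficient
flattening, the two rounds of conditional good sets, and the exponential
tilt of \cite[Section~4 and Appendix~E]{XFQT}.

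\subsection{Dependencies and reading guide}

The theorem and the statistic $a_*$ are due to \cite{XFQT}. So are the
reductions of Section~\ref{sec:models} in the form used here, and the plan
of maximizing a product of component sums over separator labels. We include
proofs of everything we take from there. Random partitions of the labels,
and lower bounds obtained by fixing the labels of a separator, go back to
\cite{AMP}.

Finding a separator at each step of a walk, and sharing the cost of a label
between its first and last appearances, are techniques from
\cite{AMP,JPRTX,HKPX,KPX}. The last of these papers also has correction
factors for dangling parts of a shape, which are close in spirit to active
components. That the return from a final visit is forced is known in walk
encodings of F\"uredi--Koml\'os type \cite{FK,Tao}; it is explicit in
\cite[Section~3]{GHR}, which follows \cite{HKPX}. Splitting a sum of signs
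into blocks to bound its tail from below is also classical \cite{MS}. What
we add is the observation that forced returns alone decode a whole minimum
separator, the two-directional count that produces exactly $a_*/2$, and the
use of blocks to align all active components at one label.

Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower}
the lower bound. Each depends only on Section~\ref{sec:models}.

\section{Models and reductions}\label{sec:models}

The empty shape has $M_\alpha=1$, so assume $v\ge1$. A \emph{monomial} is a
product of distinct signs. Distinct monomials are orthonormal in $L^2$.

\begin{definition}[Typed matrix]\label{def:typed}
Let $I=(I_x)_{x\in W}$ be pairwise disjoint subsets of $[n]$, called
\emph{classes}. A \emph{labeling} of $X\subseteq W$ is a map $\phi$ on $X$
with $\phi(x)\in I_x$. The \emph{typed matrix} $H_I$ is the part of the sum
in Definition~\ref{def:matrix} in which $\phi$ is a labeling of $W$.
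\end{definition}

In $H_I$, an edge $xy$ uses only the signs between $I_x$ and $I_y$. Thus
different edges use disjoint sets of signs, and two labelings that differ
at a nonisolated vertex give different monomials.

\begin{lemma}[Comparison of the two models]\label{lem:transfer}
We have $\E\norm{M_\alpha}\le v^v\max_I\E\norm{H_I}$. If $h=0$, then also
$\E\norm{M_\alpha}\ge\E\norm{H_I}$ for every $I$.
\end{lemma}

\begin{proof}
Put each element of $[n]$ independently into a uniformly random class. A
given injection becomes a labeling with probability $v^{-v}$, so
$M_\alpha=v^v\,\E_IH_I$. The first claim follows by convexity.

For the second, take new independent signs $(\theta_e)_{e\in E}$. For each
edge $xy$, multiply all signs between $I_x$ and $I_y$ by $\theta_{xy}$. The
resulting matrix $M^\theta$ has the law of $M_\alpha$ for every $\theta$.
Form $\E_\theta[M^\theta\prod_e\theta_e]$, and set to zero each row and
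column in which some boundary vertex has a label outside its class. The
matrix $N$ so obtained satisfies $\E\norm N\le\E\norm{M_\alpha}$.

An injection $\psi$ survives in $N$ exactly when it respects the classes on
$U\cup V$ and, for every $xy\in E$, maps an odd number of edges between
$I_x$ and $I_y$. There are only $|E|$ edges, so each of these numbers is
one. Since $h=0$, each of the $v$ classes then contains a label of $\psi$,
and hence exactly one. So $\psi=\phi\circ\pi$ for a unique labeling $\phi$
and permutation $\pi$ of $W$. Such a map survives exactly when $\pi$ is an
automorphism of the graph fixing $U\cup V$ pointwise, and it then
contributes the same term as $\phi$. Therefore $N$ is a positive integer
multiple of $H_I$.
\end{proof}

Call a component of $\alpha$ \emph{detached} if it is disjoint from
$U\cup V$. A shape without detached components is a \emph{core}. In a core,
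every component of $\alpha-S$ disjoint from $U\cup V$ is active.

\begin{lemma}[Minimum separators]\label{lem:minimum}
If $S$ is a minimum separator, each $z\in S$ lies in $U$ or has a neighbor
in a component of $\alpha-S$ that meets $U$. The same holds for $V$.
Deleting detached components does not change $s$ or $a_*$.
\end{lemma}

\begin{proof}
The set $S\setminus\{z\}$ is not a separator, so some $U$--$V$ path meets
$S$ only at $z$. Either the path starts at $z$, or the vertex before $z$ is
the required neighbor. The argument for $V$ is symmetric. No $U$--$V$ path
enters a detached component. Minimum separators therefore avoid such
components and have no neighbors in them, which gives the last claim.
\end{proof}

\section{Last appearances and the upper bound}\label{sec:upper}

Until Section~\ref{sec:norm}, $\alpha$ is a core with $r$ vertices and
$H=H_I$ for arbitrary classes $I$.

\subsection{Even walks and the counting theorem}

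\begin{definition}[Even walk]\label{def:walk}
Let $p\ge1$. A \emph{walk} is a sequence $\phi_1,\dots,\phi_{2p}$ of
labelings of $W$ such that $\phi_t$ and $\phi_{t+1}$ agree on $V$ for odd
$t$ and on $U$ for even $t$, where $\phi_{2p+1}=\phi_1$. It is \emph{even}
if, for every edge $xy$, each pair of labels occurs an even number of times
in the sequence $(\phi_t(x),\phi_t(y))_{t=1}^{2p}$.
\end{definition}

The trace $\tr(HH^\top)^p$ is the sum of $\prod_t\xi_{\phi_t}$ over all
walks. This product has expectation one if the walk is even and zero
otherwise. Hence $\E\tr(HH^\top)^p$ is the number of even walks.

\begin{theorem}[Walk count]\label{thm:count}
If $(2p)^{2r}\le n$, then
\[
 \E\tr(HH^\top)^p\le n^r\bigl(9^r\,n^{r-s}(2p)^{a_*}\bigr)^{p-1}.
\]
\end{theorem}

\subsection{Separators and forced labels}

For an even walk, record the first and last appearances of labels:
\begin{align*}
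 F_t&=\{x\in W:\phi_t(x)\ne\phi_{t'}(x)\text{ for all }1\le t'<t\},\\
 L_t&=\{x\in W:\phi_t(x)\ne\phi_{t'}(x)\text{ for all }t<t'\le2p\}.
\end{align*}
Put $S_t=W\setminus(F_t\cup L_t)$, and call $(F_t,L_t)_{t=1}^{2p}$ the
\emph{pattern} of the walk. Always $F_1=L_{2p}=W$. For $1<t<2p$, the
\emph{entrance} at time $t$ is the boundary on which $\phi_t$ must agree
with $\phi_{t-1}$, and the \emph{exit} is the one on which it must agree
with $\phi_{t+1}$. These are $U$ and $V$ in some order.

\begin{lemma}[A separator at each time]\label{lem:separator}
For every $t$, the sets $F_t$ and $L_t$ are disjoint, and each component of
$\alpha-S_t$ lies in one of them. If $1<t<2p$, components meeting the
entrance lie in $L_t$ and components meeting the exit lie in $F_t$. In
particular, $S_t$ is then a separator.
\end{lemma}

\begin{proof}
A boundary vertex shares its label with a cyclically adjacent time. Any
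other vertex of a core lies on an edge, so its label is repeated by
evenness. Hence $F_t\cap L_t=\varnothing$. If an edge $xy$ had $x\in F_t$
and $y\in L_t$, the pair $(\phi_t(x),\phi_t(y))$ could occur neither before
nor after time $t$, contrary to evenness. So no edge joins $F_t$ to $L_t$.
Finally, the entrance is disjoint from $F_t$ and the exit is disjoint from
$L_t$.
\end{proof}

\begin{lemma}[Forced labels]\label{lem:forced}
If $x\in L_t$ and $xy\in E$, then $\phi_t(y)$ is determined by $\phi_t(x)$
and $\phi_1,\dots,\phi_{t-1}$.
\end{lemma}

\begin{proof}
The label $i=\phi_t(x)$ never occurs at $x$ after time $t$. So, for every
$j$, the pair $(i,j)$ occurs on $xy$ an even number of times up to and
including time $t$. Therefore $\phi_t(y)$ is the unique $j$ for which
$(i,j)$ occurs on $xy$ an odd number of times before time $t$.
\end{proof}

Applying the lemma repeatedly, we see that the past and one label in a
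connected subset of $L_t$ determine $\phi_t$ on that subset and on all its
neighbors.

\subsection{Counting forward and backward}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:separator}, there are at most $3^{r(2p-2)}=9^{r(p-1)}$
patterns. Fix one that occurs, and let $N$ be the number of even walks
having it. For $1<t<2p$, define $\ell_t$ and $f_t$ as follows. If
$|S_t|=s$, they are the numbers of active components of $\alpha-S_t$ inside
$L_t$ and inside $F_t$, respectively. If $|S_t|>s$, put $\ell_t=f_t=r$.

We reveal a walk in order of time. There are at most $n^r$ choices for
$\phi_1$. Suppose that $1<t<2p$ and that $\phi_1,\dots,\phi_{t-1}$ are
known. We claim that there are at most $n^{|F_t|}(2p)^{\ell_t}$
possibilities for $\phi_t$. A vertex in $F_t$ has at most $n$ possible
labels. Any other vertex repeats an earlier label and so has at most $2p$.
This proves the claim when $|S_t|>s$.

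When $|S_t|=s$, reveal the labels on $F_t$ and the label of one fixed
vertex in each active component inside $L_t$. The labels on the entrance
are already known. A component of $\alpha-S_t$ inside $L_t$ misses the
exit, so it meets the entrance or is active. In both cases it contains a
known label. Lemma~\ref{lem:forced} now determines $\phi_t$ on $L_t$ and on
all neighbors of $L_t$. By Lemmas~\ref{lem:minimum}
and~\ref{lem:separator}, every vertex of $S_t$ lies in the entrance or is
such a neighbor. So $\phi_t$ is determined, and the claim follows.

The last labeling $\phi_{2p}$ agrees with $\phi_{2p-1}$ on $V$ and with
$\phi_1$ on $U$. Since $L_{2p}=W$ and every component of $\alpha$ meets a
boundary, Lemma~\ref{lem:forced} determines it completely. This proves the
first of the two bounds
\begin{equation}\label{eq:two-counts}
 N\le n^r\prod_{t=2}^{2p-1}n^{|F_t|}(2p)^{\ell_t},
 \qquad
 N\le n^r\prod_{t=2}^{2p-1}n^{|L_t|}(2p)^{f_t}.
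\end{equation}
The reversal $t\mapsto2p+1-t$ is a bijection of even walks that exchanges
first and last appearances. The second bound is the first one applied to
the reversed pattern.

Multiplying the two bounds gives
\[
 N^2\le n^{2r}\prod_{t=2}^{2p-1}n^{r-|S_t|}(2p)^{\ell_t+f_t}.
\]
If $|S_t|=s$, then $\ell_t+f_t=a(S_t)\le a_*$. If $|S_t|>s$, the factor at
time $t$ is at most $n^{r-s-1}(2p)^{2r}\le n^{r-s}$. In either case it is at
most $n^{r-s}(2p)^{a_*}$. Thus
$N\le n^r\bigl(n^{r-s}(2p)^{a_*}\bigr)^{p-1}$, and we sum over patterns.
\end{proof}

\subsection{From the count to the norm}\label{sec:norm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\alpha$ be any shape, let $n\ge3$ satisfy $(4\log n)^{2v}\le n$, and
fix classes $I$. Deleting the detached components leaves a core with $r$
vertices and, by Lemma~\ref{lem:minimum}, the same $s$ and $a_*$. Let $H$
be its typed matrix, with $H=1$ if $r=0$. Take $p=\lceil\log n\rceil$, so
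that $2p\le4\log n$. Jensen's inequality and Theorem~\ref{thm:count} give
\begin{align*}
 \E\norm H\le\bigl(\E\tr(HH^\top)^p\bigr)^{1/(2p)}
 &\le3^r\,n^{s/(2p)}\,n^{(r-s)/2}(2p)^{a_*/2}\\
 &\le6^r\,n^{(r-s)/2}(\log n)^{a_*/2},
\end{align*}
because $n^{s/(2p)}\le2^s$ and $s+a_*\le r$.

We have $H_I=ZH$, where the scalar $Z$ is the sum over labelings of the
detached components and is independent of $H$. The $h$ isolated vertices
contribute to $Z$ a deterministic factor of at most $n^h$. The other factor
is a sum of at most $n^{v-r-h}$ distinct monomials. Hence
$\E|Z|\le(\E Z^2)^{1/2}\le n^{(v+h-r)/2}$. By Lemma~\ref{lem:transfer},
\[
 \E\norm{M_\alpha}\le(6v)^v\,n^{(v+h-s)/2}(\log n)^{a_*/2}.\qedhere
\]
\end{proof}

\section{Aligned blocks and the lower bound}\label{sec:lower}

Bonami's inequality \cite{Bonami}, \cite[Section~9.1]{ODonnell} states that
$\E P^4\le9^d(\E P^2)^2$ for every real polynomial $P$ of degree at most
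$d$ in independent uniform signs. If $P$ has coefficients in a Euclidean
space, apply this to its coordinates and use Cauchy--Schwarz to get
$\E|P|^4\le9^d(\E|P|^2)^2$. H\"older's inequality
$\E|P|^2\le(\E|P|)^{2/3}(\E|P|^4)^{1/3}$ then gives
\begin{equation}\label{eq:bonami}
 \E|P|\ge3^{-d}\bigl(\E|P|^2\bigr)^{1/2}.
\end{equation}

Assume for now that $h=0$. Detached components with edges are allowed. Set
\[
 k=\Bigl\lfloor\frac{\log_2n}{2v}\Bigr\rfloor,
 \qquad m=k\Bigl\lfloor\frac{n}{vk}\Bigr\rfloor.
\]
For large $n$ we have $k\asymp_\alpha\log n$, $m\asymp_\alpha n$, and
$m\ge\sqrt n\ge2^{vk}$. Fix disjoint classes of size $m$, and write
$H=H_I$.

Choose a minimum separator $S$ with active components $K_1,\dots,K_a$,
where $a=a_*$. Let $R=W\setminus(K_1\cup\dots\cup K_a)$. Let $d_0$ be the
number of edges inside $R$ and $d_j$ the number of edges meeting $K_j$, so
that $d_0+\dots+d_a=|E|$. Every edge meeting $K_j$ has both ends in
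$K_j\cup S$. For a labeling $\sigma$ of $S$, define
\begin{align*}
 T_j(\sigma)&=\sum_\phi\ \prod_{\substack{xy\in E\\
       \{x,y\}\cap K_j\ne\varnothing}}\xi_{\{\phi(x),\phi(y)\}},&
 B_\sigma&=\sum_\phi\Bigl(\prod_{\substack{xy\in E\\x,y\in R}}
       \xi_{\{\phi(x),\phi(y)\}}\Bigr)e_{\phi|_U}e_{\phi|_V}^\top.
\end{align*}
The first sum is over labelings of $K_j\cup S$ extending $\sigma$, and the
second is over labelings of $R$ extending $\sigma$. Then
\begin{equation}\label{eq:decomposition}
 H=\sum_\sigma w(\sigma)B_\sigma,
 \qquad w(\sigma)=\prod_{j=1}^aT_j(\sigma).
\end{equation}

\subsection{Restriction to rank one}

\begin{lemma}[Fixing the separator labels]\label{lem:rank-one}
We have
$\E\norm H\ge3^{-d_0}m^{(|R|-s)/2}\,\E\max_\sigma|w(\sigma)|$.
\end{lemma}

\begin{proof}
Condition on the signs used by edges meeting $K_1\cup\dots\cup K_a$. This
fixes $w$ and leaves the law of every $B_\sigma$ unchanged. Let $\sigma$
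maximize $|w(\sigma)|$.

We first remove the other terms of \eqref{eq:decomposition}. For
$z\in S\cap U$, set to zero the rows in which the label of $z$ is not
$\sigma(z)$. For $z\in S\setminus U$, Lemma~\ref{lem:minimum} gives an edge
$zy$ inside $R$; average over all signs between
$I_z\setminus\{\sigma(z)\}$ and $I_y$. In both cases the terms with
$\phi(z)\ne\sigma(z)$ vanish and the others are unchanged. Neither
operation increases the conditional expected norm, which is therefore at
least $|w(\sigma)|\,\E\norm{B_\sigma}$.

Let $X$ be the union of the components of $\alpha-S$ that meet $U$, and put
$Y=R\setminus(S\cup X)$. No edge joins $X$ to $Y$, while
$U\subseteq S\cup X$ and $V\subseteq S\cup Y$. The sum defining $B_\sigma$
thus factors into a column vector, summed over labelings of $X$, and a row
vector, summed over labelings of $Y$. So $B_\sigma$ has rank at most one,
and its operator norm equals its Frobenius norm.

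Since $h=0$, every vertex of $R\setminus S$ lies in a boundary or on an
edge inside $R$. Two different terms of $B_\sigma$ therefore occupy
different entries or carry different monomials. Hence
$\E\norm{B_\sigma}_F^2=m^{|R|-s}$, and \eqref{eq:bonami} gives
$\E\norm{B_\sigma}\ge3^{-d_0}m^{(|R|-s)/2}$. Now take the expectation over
the conditioned signs.
\end{proof}

\subsection{One label for all active components}

\begin{lemma}[Aligned blocks]\label{lem:blocks}
We have
$\E\max_\sigma|w(\sigma)|\ge
\frac12\prod_{j=1}^a3^{-d_j}m^{|K_j|/2}k^{1/2}$.
\end{lemma}

\begin{proof}
If $a=0$, then $w=1$. Otherwise choose labelings
$\sigma_1,\dots,\sigma_m$ of $S$, any two of which differ at every vertex.
For each $j$, choose an edge $z_jy_j$ with $z_j\in S$ and $y_j\in K_j$, and
split $I_{y_j}$ into $k$ blocks of equal size. Write
\[
 T_j(\sigma_i)=\sum_{b=1}^kP_{ijb},
\]
where $P_{ijb}$ collects the terms in which the label of $y_j$ lies in
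block $b$. This is a sum of $m^{|K_j|}/k$ distinct monomials of degree
$d_j$. By \eqref{eq:bonami},
\begin{equation}\label{eq:block-size}
 \E|P_{ijb}|\ge3^{-d_j}m^{|K_j|/2}k^{-1/2}.
\end{equation}

Negating the signs between $\sigma_i(z_j)$ and block $b$ of $I_{y_j}$
negates $P_{ijb}$ and changes no other member of the family. So the joint
law of $(P_{ijb})$ is invariant under all sign changes. It is therefore the
law of $(\eps_{ijb}|P_{ijb}|)$, where the $\eps_{ijb}$ are independent
uniform signs, independent of $\xi$. In particular,
\[
 \E\max_\sigma|w(\sigma)|\ge
 \E_\eps\E_\xi\max_{i\le m}\prod_{j=1}^a
       \Bigl|\sum_{b=1}^k\eps_{ijb}|P_{ijb}|\Bigr|.
\]
Call $i$ \emph{aligned} if $\eps_{ijb}=1$ for all $j$ and $b$. These $m$
events are independent, each of probability $2^{-ak}\ge1/m$. So some index
is aligned with probability at least $1-1/e>1/2$. Fix such an $\eps$ and an
aligned $i$. The inner expectation is at least
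\[
 \E_\xi\prod_{j=1}^a\sum_{b=1}^k|P_{ijb}|
 =\prod_{j=1}^a\sum_{b=1}^k\E|P_{ijb}|,
\]
because different components use disjoint sets of signs. Now apply
\eqref{eq:block-size}.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
If $h=0$, Lemmas~\ref{lem:transfer}, \ref{lem:rank-one},
and~\ref{lem:blocks} give
\[
 \E\norm{M_\alpha}\ge\tfrac12\,3^{-|E|}\,m^{(v-s)/2}k^{a_*/2}
 \ge c_\alpha\,n^{(v-s)/2}(\log n)^{a_*/2}.
\]
In general, let $\alpha'$ be $\alpha$ without its $h$ isolated vertices
outside $U\cup V$. By Lemma~\ref{lem:minimum}, it has the same $s$ and
$a_*$. Counting the labels of the deleted vertices gives
\[
 M_\alpha=(n-v+1)(n-v+2)\cdots(n-v+h)\,M_{\alpha'}.
\]
The scalar is at least $(n/2)^h$ when $n\ge2v$. The bound for $\alpha'$,
which is trivial if $\alpha'$ is empty, now gives the lower bound with
exponent $h+(v-h-s)/2=(v+h-s)/2$. The upper bound was proved in
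Section~\ref{sec:norm}.
\end{proof}

\section{Concluding remarks}

The count explains why $a_*$ is a maximum over minimum separators. A walk
has one separator at each time, and only the active components of that
separator call for a choice. It also explains the square root. Each such
component costs $2p$ in exactly one of the two counts in
\eqref{eq:two-counts}.

Xu, Fu, Qiao, and Tao ask how uniform the upper bound can be made in the
shape. Their count has a constant $\exp(O(r^2\log r))$ per step, and their
sum over defects requires $n\ge p^{3r^2+10r+2}$.
Theorem~\ref{thm:count} has the constant $3^r$ per step and requires
$n\ge(2p)^{2r}$. The upper bound here therefore applies to shapes with up
to $(\frac12-o(1))\log n/\log\log n$ vertices. We have not tried to
optimize the constants.

\paragraph{AI disclosure.}
This note was written by an AI model. Its proofs have not been refereed or
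formally verified.

\end{document}
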